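# Computing K-theory and Ext for higher-rank graph C\*-algebras: the sharp range of the Drinen–Tomforde formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Drinen–Tomforde formulas for K-theory and Ext from directed graphs to all finitely aligned $k$-graphs. The formulas hold up to torsion of bounded exponent at the primes $p$ with $2p-1\le k$. This range is sharp for every prime and every rank. In particular, there are two-vertex 3-graphs with the same skeleton whose algebras are Kirchberg algebras with $K_0$-groups $(\mathbb Z/4)^2$ and $(\mathbb Z/2)^4$. For finite one-vertex $k$-graphs, the formulas hold integrally in every rank. Thus the conjectured independence of K-theory from the factorisation rules is true for one vertex and false for two.

## 1. Introduction

### Previous results

Let $E$ be a countable graph, and let $(B\ \ C)$ be the rows of its vertex matrix at the nonsingular vertices. Drinen and Tomforde [DT] proved that $K_0(C^*(E))$ and $K_1(C^*(E))$ are the cokernel and kernel of $\binom{B^t-I}{C^t}$. Under Condition (L), they also proved $\operatorname{Ext}(C^*(E))\cong\operatorname{coker}(B-I\ \ C)$. It is well known that the universal coefficient theorem (UCT) removes Condition (L).

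For the higher-rank graphs of Kumjian and Pask [KP], the best general results I know are the following.

* For row-finite $k$-graphs without sources, Evans [E] constructed a spectral sequence from the homology of a Koszul complex to K-theory. It determines K-theory for $k=2$, but leaves differentials and extensions undetermined for $k\ge3$.
* Farsi, Kumjian, Pask and Sims [FKPS] identified this homology with groupoid homology. They verified Matui's HK conjecture for $k\le2$, and for one-vertex graphs whose edge numbers $n_i$ satisfy $\gcd(n_i-1)=1$.
* Proietti and Yamashita [PY] proved the rational HK conjecture for ample groupoids with torsion-free stabilisers, under a Baum–Connes hypothesis. The integral conjecture fails for some principal groupoids [D].
* The conjecture that the factorisation rules do not affect K-theory goes back to Barlak, Omland and Stammeier, who credit it to Sims [BOS, Conjecture 5.11]. Fletcher, Gillaspy and Sims [FGS] reduced the one-vertex case to a connectedness question for solutions of a Yang–Baxter equation.

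### Definitions

A $k$-graph is a countable category $\Lambda$ with a degree functor $d:\Lambda\to\mathbb N^k$ having unique factorisation. Its *skeleton* is the coloured graph whose edges of colour $i$ are the paths of degree $e_i$. We call $\Lambda$ finite if its skeleton is finite. We write $v\Lambda=r^{-1}(v)$, and $\lambda(m,n)$ for the segment of $\lambda$ between degrees $m$ and $n$.

For finite $F\subset v\Lambda$, let $\operatorname{MCE}(F)$ be the set of paths of degree $\bigvee_{\nu\in F}d(\nu)$ having every member of $F$ as a prefix. Put $\operatorname{MCE}(\emptyset)=\{v\}$. The graph is *finitely aligned* if all these sets are finite. A set $E\subset v\Lambda$ is *exhaustive* if every path in $v\Lambda$ has a common extension with some member of $E$.

Put $R=\mathbb Z[t_1^{\pm1},\dots,t_k^{\pm1}]$. Let $M_\Lambda$ be the quotient of the free module $R\Lambda^0$ by the submodule generated by the elements
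$$\rho(v,E)=\sum_{F\subset E}(-1)^{|F|}\sum_{\lambda\in \operatorname{MCE}(F)}t^{d(\lambda)}s(\lambda),\qquad E\subset v\Lambda\text{ finite and exhaustive}.$$
With each $t_i$ acting as $1$ on $\mathbb Z$, define
$$H_n(\Lambda)=\operatorname{Tor}^R_n(M_\Lambda,\mathbb Z),\qquad H^n(\Lambda)=\operatorname{Ext}_R^n(M_\Lambda,\mathbb Z).$$

For the usual classes of graphs, these groups come directly from the vertex matrices. Call colour $i$ *regular at $v$* if $v\Lambda^{e_i}$ is finite and exhaustive. Call $\Lambda$ *tame* if every finite exhaustive $E\subset v\Lambda\setminus\{v\}$ contains a path involving a colour regular at $v$.

Every 1-graph is tame, since such an $E$ forces $0<|v\Lambda^1|<\infty$. Every row-finite locally convex $k$-graph is tame, since each nonempty $v\Lambda^{e_i}$ is then finite and exhaustive. This includes all row-finite $k$-graphs without sources.

Let $D_n(\Lambda)$ be the free abelian group on the pairs $(v,S)$, where $S=\{i_1<\dots<i_n\}$ is a set of colours regular at $v$. Put
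$$\partial(v,S)=\sum_{j=1}^n(-1)^{j-1}\Big((v,S\setminus i_j)-\sum_{e\in v\Lambda^{e_{i_j}}}(s(e),S\setminus i_j)\Big).\tag{1}$$

### New results

An *$N$-isogeny* is a homomorphism whose kernel and cokernel are annihilated by a power of $N$. Let $N_k$ be the product of the primes $p$ with $2p-1\le k$. Thus $N_1=N_2=1$, $N_3=N_4=2$ and $N_5=\dots=N_8=6$.

**Theorem A.** *For every finitely aligned $k$-graph $\Lambda$ there are $N_k$-isogenies*
$$\bigoplus_{i\ge0}H_{2i+j}(\Lambda)\to K_j(C^*(\Lambda))\quad(j=0,1),\qquad \operatorname{Ext}(C^*(\Lambda))\to\bigoplus_{i\ge0}H^{2i+1}(\Lambda).$$
*The annihilating power depends only on $k$. If $\Lambda$ is tame, then $H_*(\Lambda)$ and $H^*(\Lambda)$ are the homology and integral cohomology of $D_*(\Lambda)$.*

For $k\le 2$ these maps are isomorphisms. For $k=1$, after reversing edges to match the conventions of [DT], the map (1) is $-\binom{B^t-I}{C^t}$. So this case is the theorem of [DT] without Condition (L).

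**Theorem B.** *Let $p$ be prime and $k\ge2p-1$. There are finite, strongly connected, aperiodic $k$-graphs $\Lambda,\Lambda'$ without sources, with $2^{p-1}$ vertices and the same skeleton, such that*
$$\dim_{\mathbb F_p}K_0(C^*(\Lambda))/p<\dim_{\mathbb F_p}K_0(C^*(\Lambda'))/p.$$
*Both algebras are unital UCT Kirchberg algebras with finite K-groups, and the same inequality holds for $\operatorname{Ext}$. For $p=2$ and $k=3$, one can take the vertex matrices*
$$\begin{pmatrix}3&2\\2&3\end{pmatrix},\quad\begin{pmatrix}7&6\\6&7\end{pmatrix},\quad\begin{pmatrix}3&0\\0&3\end{pmatrix},$$
*with $K_0(C^*(\Lambda))\cong(\mathbb Z/4)^2$ and $K_0(C^*(\Lambda'))\cong(\mathbb Z/2)^4$.*

Since $D_*(\Lambda)=D_*(\Lambda')$, no prime can be removed from $N_k$. By the identification in [FKPS], the HK conjecture fails for $k$-graph groupoids in every rank $k\ge3$.

**Theorem C.** *Let $\Lambda$ be a one-vertex $k$-graph with $n_i$ edges of colour $i$, where $1\le n_i<\infty$. Write $\mathcal O_1=C(\mathbb T)$. There is an isomorphism*
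$$K_*(C^*(\Lambda))\cong K_*(\mathcal O_{n_1}\otimes\dots\otimes\mathcal O_{n_k})$$
*preserving the class of the unit. The groups compared in Theorem A are therefore isomorphic. If $k\ge2$ and $g=\gcd(n_1-1,\dots,n_k-1)\ne0$, then*
$$K_0(C^*(\Lambda))\cong K_1(C^*(\Lambda))\cong\operatorname{Ext}(C^*(\Lambda))\cong(\mathbb Z/g)^{2^{k-2}}.$$

When this $C^*(\Lambda)$ is simple and purely infinite, Kirchberg–Phillips classification gives $C^*(\Lambda)\cong\bigotimes_i\mathcal O_{n_i}$. For a finite set $S$ of pairwise coprime integers greater than 1, the torsion subalgebra $\mathcal A_S$ of [BOS] is of this form [BOS, Corollary 5.8]. Hence $\mathcal A_S\cong\bigotimes_{n\in S}\mathcal O_n$, as conjectured there.

## 2. Standard facts

The algebra $C^*(\Lambda)$ of [RSY] is universal for partial isometries $s_\lambda$ such that the $s_v$ are mutually orthogonal projections, $s_\lambda s_\mu=s_{\lambda\mu}$,
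$$s_\mu^*s_\nu=\sum_{\mu\alpha=\nu\beta\in \operatorname{MCE}(\mu,\nu)}s_\alpha s_\beta^*,$$
and $\prod_{\nu\in E}(s_v-s_\nu s_\nu^*)=0$ for every finite exhaustive $E\subset v\Lambda$. All the $s_v$ are nonzero.

**Skew products.** Let $\Gamma=\Lambda\times_d\mathbb Z^k$, with $r(\lambda,m)=(r(\lambda),m)$ and $s(\lambda,m)=(s(\lambda),m+d(\lambda))$. The *level* of a vertex is $\ell(v,m)=m$. We identify $\mathbb Z\Gamma^0$ with $R\Lambda^0$ by $(v,m)=t^mv$.

From now on, $B=B_\Lambda=C^*(\Gamma)$. This is the crossed product of $C^*(\Lambda)$ by the gauge action, and the dual action is translation. So $B\rtimes\mathbb Z^k\cong C^*(\Lambda)\otimes\mathcal K$. The algebra $C^*(\Lambda)$ is nuclear and satisfies the UCT [S, §8]. In particular,
$$\operatorname{Ext}(C^*(\Lambda))\cong\operatorname{Hom}(K_1(C^*(\Lambda)),\mathbb Z)\oplus\operatorname{Ext}^1_{\mathbb Z}(K_0(C^*(\Lambda)),\mathbb Z).\tag{2}$$

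**Mapping tori.** For an action $\alpha$ of $\mathbb Z^k$ on $A$, let $\mathsf T(A)$ be the algebra of continuous $f:\mathbb R^k\to A$ with $f(x+m)=\alpha_m(f(x))$. It is the section algebra of a bundle over $\mathbb T^k$. There is a natural isomorphism
$$K_j(A\rtimes\mathbb Z^k)\cong K_{j+k}(\mathsf T(A)).\tag{3}$$
Under (3) and Bott periodicity, the map induced by $A\subset A\rtimes\mathbb Z^k$ corresponds, up to sign, to the map induced by $C_0((0,1)^k,A)\subset\mathsf T(A)$. For $k=1$ this is the Connes–Thom proof of the Pimsner–Voiculescu sequence [Bl, §10]. The general case follows by iteration.

If $k=2$ and $K_1(A)=0$, the cell filtration of $\mathbb T^2$ gives a natural isomorphism $K_1(A\rtimes\mathbb Z^2)\cong H_1(\mathbb Z^2;K_0(A))$ and a natural exact sequence
$$0\to H_0(\mathbb Z^2;K_0(A))\to K_0(A\rtimes\mathbb Z^2)\to H_2(\mathbb Z^2;K_0(A))\to0.\tag{4}$$

## 3. The algebra $B$ and its K-theory

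It is known that $B$ is AF [S]. We need a translation-invariant family of matrix units, which we obtain by adapting [RSY, §3].

Call $F\subset\Gamma$ *complemented* if $\mu,\nu\in F$ and $\mu\alpha\in \operatorname{MCE}(\mu,\nu)$ imply $\alpha\in F$. In particular, $\mu,\mu\alpha\in F$ then imply $\alpha\in F$. A *block* is a finite complemented subcategory of $\Gamma$.

**Lemma 1.** *Every finite subset of $\Gamma$ lies in a block.*

*Proof.* Enlarge the given set to a finite set $P_0$ containing the ranges and sources of its members. Let $P$ be the smallest complemented set containing $P_0$. It also contains the ranges and sources of its members. A path $\alpha$ obtained from $\mu,\nu$ satisfies $r(\alpha)=s(\mu)$ and $\ell(s(\alpha))=\ell(s(\mu))\vee\ell(s(\nu))$. So all levels occurring in $P$ lie in a finite box.

If $\mu$ is a vertex, then $\alpha=\nu$. Hence each member of $P\setminus P_0$ is obtained from a pair whose range has strictly smaller level. Finite alignment and induction on the level of the range show that $P$ is finite. The category $F$ generated by $P$ is finite too, because each nonvertex factor raises the level.

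Let $\mu=\mu_1\cdots\mu_a$ and $\nu=\nu_1\cdots\nu_b$ have factors in $P$, and let $\lambda=\mu\alpha\in \operatorname{MCE}(\mu,\nu)$. Put
$$x_{ij}=d(\mu_1\cdots\mu_i)\vee d(\nu_1\cdots\nu_j).$$
We have $x_{ij}=x_{i-1,j}\vee x_{i,j-1}$. Since $P$ is complemented, induction on $i+j$ shows that the segments $\lambda(x_{i-1,j},x_{ij})$ and $\lambda(x_{i,j-1},x_{ij})$ belong to $P$. Thus $\alpha=\lambda(x_{a0},x_{ab})\in F$. ∎

On $\ell^2(\Gamma)$, put $L_\lambda\delta_x=\delta_{\lambda x}$, interpreted as zero if the paths are not composable. These operators satisfy the relations of §2 except the last. The operators $L_\lambda L_\mu^*$ with $s(\lambda)=s(\mu)$ are linearly independent: apply a putative relation to $\delta_\mu$, with $d(\mu)$ minimal among the terms that occur. Their span $\mathcal L$ therefore admits a \*-homomorphism $\pi:\mathcal L\to B$ with $\pi(L_\lambda)=s_\lambda$ and dense image.

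For finite $E\subset v\Gamma$, let $Q(E)=\prod_{\nu\in E}(L_v-L_\nu L_\nu^*)$, with empty product $L_v$. It projects onto the paths in $v\Gamma$ having no prefix in $E$. For a block $F$, a vertex $v\in F$, and $\lambda,\mu\in F$ with source $v$, put
$$q_v^F=Q(vF\setminus\{v\}),\qquad\Theta^F_{\lambda,\mu}=L_\lambda q_v^FL_\mu^*.$$

Each path $x$ with range in $F$ has a largest prefix in $F$, because its prefixes in $F$ are closed under joins. If $x=\nu y$ with $\nu\in F$, then $\nu$ is that largest prefix exactly when $y$ has no nonvertex prefix in $F$. It follows that the $\Theta^F_{\lambda,\mu}$ are nonzero matrix units for a finite-dimensional algebra $\mathcal L_F$, with one simple summand for each vertex of $F$. It also follows that
$$L_\lambda L_\mu^*=\sum_{\nu\in vF}\Theta^F_{\lambda\nu,\mu\nu}.\tag{5}$$
Similarly, for blocks $F\subset F'$,
$$\Theta^F_{\lambda,\mu}=\sum_\nu\Theta^{F'}_{\lambda\nu,\mu\nu},\tag{6}$$
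where $\nu$ runs over the paths in $vF'$ with no nonvertex prefix in $F$. Thus $B$ is the closure of the directed union of the algebras $B_F=\pi(\mathcal L_F)$.

**Lemma 2.** *The map $v\mapsto[s_v]$ induces an $R$-module isomorphism $M_\Lambda\cong K_0(B)$.*

*Proof.* By (5), $[L_v]=\sum_{\nu\in vF}[q^F_{s(\nu)}]$. This system is unitriangular with respect to level, so the $[L_v]$ with $v\in F$ form a basis of $K_0(\mathcal L_F)$. Hence $K_0(\mathcal L)=\mathbb Z\Gamma^0$. By inclusion–exclusion, the classes $[Q(E)]$ with $E$ finite and exhaustive are exactly the translates of the elements $\rho$ defining $M_\Lambda$. They vanish in $K_0(B)$.

The surjection $K_0(\mathcal L_F)\to K_0(B_F)$ has kernel generated by the $[q_v^F]$ with $\pi(q_v^F)=0$. For these $v$, the set $vF\setminus\{v\}$ is exhaustive. Otherwise some $\mu\in v\Gamma$ has no common extension with any of its members, and $\pi(q_v^F)\ge s_\mu s_\mu^*\ne0$. Now take the direct limit. ∎

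The Koszul resolution of $\mathbb Z$ over $R$ shows that $H_n(\Lambda)=H_n(\mathbb Z^k;K_0(B))$ vanishes for $n>k$, and that $H_k(\Lambda)=K_0(B)^{\mathbb Z^k}$.

**Lemma 3.** *The group $H_k(\Lambda)$ is free abelian.*

*Proof.* Give $s_\lambda s_\mu^*$ the level of $s(\lambda)=s(\mu)$. Let $B_-$ be the closed span of these elements at levels $n\le0$. Let $I_m\subset B_-$ be the closed span of those with $\|n\|_1\le m$, and put $I_{-1}=0$. A product of elements of levels $n,n'$ is a sum of elements of level $n\vee n'$. Hence each $I_m$ is an ideal of $B_-$.

In $I_m/I_{m-1}$, elements of different levels have product zero. Paths $\mu,\sigma$ whose sources have the same level satisfy $s_\mu^*s_\sigma=\delta_{\mu,\sigma}s_{s(\mu)}$. So $I_m/I_{m-1}$ is a direct sum of algebras of compact operators. By induction, $K_0(I_m)$ is the direct sum of $K_0(I_{m-1})$ and a free abelian group. Therefore $K_0(B_-)$ is free.

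The translations $t_i^{-1}$ map $B_-$ into itself, and $K_0(B)$ is the direct limit of $K_0(B_-)$ under $(t_1\cdots t_k)^{-1}$. Taking the common kernel of the maps $1-t_i^{-1}$ commutes with this limit. On that kernel the connecting map is the identity. Thus $K_0(B)^{\mathbb Z^k}$ is isomorphic to a subgroup of $K_0(B_-)$. ∎

**Lemma 4.** *If $\Lambda$ is tame, then $D_*(\Gamma)$ is a free $R$-resolution of $M_\Lambda$, and $D_*(\Gamma)\otimes_R\mathbb Z=D_*(\Lambda)$.*

*Proof.* For finite $E\subset v\Gamma$ and $\lambda\in v\Gamma$, set
$$\lambda^{-1}E=\{\alpha:\lambda\alpha\in \operatorname{MCE}(\lambda,\nu)\text{ for some }\nu\in E\}.$$
A path $\lambda y$ has a prefix in $E$ exactly when $y$ has a prefix in this finite set. Hence $L_\lambda^*Q(E)L_\lambda=Q(\lambda^{-1}E)$, and $\lambda^{-1}E$ is exhaustive whenever $E$ is.

If $d(\lambda)_i=0$, then $\lambda^{-1}(v\Gamma^{e_i})=s(\lambda)\Gamma^{e_i}$. So regularity of colour $i$ passes from $v$ to $s(\lambda)$, and (1) is well defined. Unique factorisation gives $\partial^2=0$. Freeness over $R$ and the last assertion of the lemma are immediate.

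*Degree zero.* Let $U=\partial D_1(\Gamma)$, the subgroup generated by the classes $[Q(v\Gamma^{e_i})]$ with $i$ regular at $v$. We show that $[Q(E)]\in U$ for all finite exhaustive $E\subset v\Gamma$, by induction on $\|\bigvee d(E)\|_1$.

If $v\in E$, then $Q(E)=0$. Otherwise choose a colour $i$ that occurs in $E$ and is regular at $v$. With $q=Q(v\Gamma^{e_i})$, we have
$$[Q(E)]=[qQ(E)]+\sum_{e\in v\Gamma^{e_i}}[Q(e^{-1}E)].$$
The terms of the sum lie in $U$ by induction. By inclusion–exclusion, $[qQ(E)]$ is an integer combination of classes $[qL_\lambda L_\lambda^*]$. Such a class is zero if $d(\lambda)_i>0$, and otherwise equals $[Q(s(\lambda)\Gamma^{e_i})]\in U$. Thus $H_0(D_*(\Gamma))=M_\Lambda$.

*Positive degrees.* For $b\in\mathbb Z^k$, the generators with $\ell(v)+\sum_{i\in S}e_i\le b$ span a subcomplex. Filter it increasingly by $\|b-\ell(v)\|_1\ge0$. The associated graded complex is a direct sum, over $v$, of Koszul complexes of sequences $(1,\dots,1)$, possibly empty. These have no homology in positive degrees, so neither does the subcomplex. Finally, $D_*(\Gamma)$ is the directed union of these subcomplexes. ∎

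## 4. Proof of Theorem A

We realise the K-theory of $C^*(\Lambda)$ as the $KU$-homology of a spectrum. The use of a permutative category of partial bijections follows X. Li's construction for ample groupoids [L]. We use the following standard facts, in the $\infty$-category of spectra.

1. There is a functor $\mathbf K$ from C\*-algebras to $KU$-modules with $\pi_*\mathbf K(A)=K_*(A)$, taking short exact sequences to fibre sequences. For unital $A$, there is a natural map $K^{\rm alg}(A)\to\mathbf K(A)$ from connective algebraic K-theory that induces the usual identification on $\pi_0$. See [R, Theorem 2.1] and [Bu, §13.2].
2. Group completion is a functor from symmetric monoidal groupoids to connective spectra that preserves finite products and filtered colimits. It takes finite sets and bijections to the sphere spectrum, by the Barratt–Priddy–Quillen theorem [Se].
3. For $m>0$, the group $[H\mathbb Z,\Sigma^mH\mathbb Z]$ of stable integral cohomology operations is finite. It has no $p$-torsion if $m<2p-1$ [C].

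**Proposition 5.** *There is a connective spectrum $X$ with $H_n(X;\mathbb Z)\cong H_n(\Lambda)$ and $KU_j(X)\cong K_j(C^*(\Lambda))$.*

*Proof.* Using the nonzero matrix units $\pi(\Theta^F_{\lambda,\mu})$, regard a rectangular matrix over $B_F$ as a tuple of scalar matrices. Call it *monomial* if each of these is a partial permutation matrix.

Let $\mathcal P_F$ be the groupoid whose objects are monomial projections of all sizes. A morphism $P\to P'$ is a monomial matrix $V$ with $V^*V=P$ and $VV^*=P'$. Under block sum, $\mathcal P_F$ is equivalent to a product of copies of the groupoid of finite sets, one for each simple summand of $B_F$. Its group completion $Y_F$ is therefore a finite wedge of sphere spectra, with $H_0(Y_F)=K_0(B_F)$.

By (6), $\mathcal P_F\subset\mathcal P_{F'}$ whenever $F\subset F'$. Translation permutes the blocks and their matrix units, so $\mathbb Z^k$ acts strictly on $\mathcal P=\bigcup_F\mathcal P_F$. Its group completion $Y=\operatorname{colim}Y_F$ is a connective spectrum with a $\mathbb Z^k$-action. The integral homology of $Y$ is the module $K_0(B)$, concentrated in degree zero.

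Sending a projection to its range defines an equivariant symmetric monoidal functor from $\mathcal P$ to finitely generated projective modules over the unitisation $B^+$. We obtain equivariant maps
$$Y\to K^{\rm alg}(B^+)\to\mathbf K(B^+)\to\operatorname{cofib}\big(\mathbf K(\mathbb C)\to\mathbf K(B^+)\big)\simeq\mathbf K(B).$$
Extend the composite $KU$-linearly to $KU\wedge Y\to\mathbf K(B)$. The corresponding map $KU\wedge Y_F\to\mathbf K(B_F)$ takes the generators to the classes of minimal projections, so it is an equivalence. By continuity of K-theory, $KU\wedge Y\to\mathbf K(B)$ is an equivariant equivalence.

For one automorphism $\alpha$ of an algebra $A$, the mapping torus is the pullback of
$$C([0,1],A)\longrightarrow A\oplus A\xleftarrow{(\mathrm{id},\alpha)}A.$$
The left map is surjective. So the K-theory spectrum of the mapping torus is naturally the homotopy equaliser of $\mathrm{id}$ and $\mathbf K(\alpha)$, which is $\mathbf K(A)^{h\mathbb Z}$. Iteration gives
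$$\mathbf K(\mathsf T(B))\simeq\mathbf K(B)^{h\mathbb Z^k}\simeq KU\wedge Y^{h\mathbb Z^k},$$
since smashing commutes with finite homotopy limits.

Put $X=\Sigma^kY^{h\mathbb Z^k}$. By (3), its $KU$-homology is $K_*(C^*(\Lambda))$. It is also the iterated cofibre of the maps $1-t_i$ on $Y$. Hence it is connective, and its integral homology is the Koszul homology of $K_0(B)$. By Lemma 2, this is $H_*(\Lambda)$. ∎

**Proposition 6.** *Let $X$ be a connective spectrum with $H_n(X)=0$ for $n>k$ and $H_k(X)$ free. There are $N_k$-isogenies $\bigoplus_iH_{2i+j}(X)\to KU_j(X)$, with annihilating power depending only on $k$.*

*Proof.* Write $N=N_k$. We use the cofibre sequence
$$\Sigma^2ku\xrightarrow{u}ku\xrightarrow{\varepsilon}H\mathbb Z$$
for connective K-theory. The obstruction to lifting a map $H\mathbb Z\to\tau_{\le2i-2}ku$ to $\tau_{\le2i}ku$ lies in $[H\mathbb Z,\Sigma^{2i+1}H\mathbb Z]$, and is additive in the map. For $2\le 2i\le k-1$, fact 3 shows that this group is killed by a power of $N$. Consequently some multiple $N^a\cdot\mathrm{id}_{H\mathbb Z}$ lifts to a map $H\mathbb Z\to\tau_{\le k-1}ku$. The exponent $a$ depends only on $k$.

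Since $X$ is connective, $ku_n(X)\to(\tau_{\le k-1}ku)_n(X)$ is bijective for $n<k$ and surjective for $n=k$. Using freeness in degree $k$, we obtain homomorphisms
$$\sigma_n:H_n(X)\to ku_n(X),\qquad\varepsilon\sigma_n=N^a,$$
for all $n$.

Work modulo the Serre class of groups killed by some power of $N$. Then $\varepsilon$ is surjective in every degree, so the long exact sequence breaks into short exact sequences
$$0\to ku_{n-2}(X)\xrightarrow{u}ku_n(X)\xrightarrow{\varepsilon}H_n(X)\to0.$$
By induction and the five lemma,
$$\sum_iu^i\sigma_{n-2i}:\bigoplus_{i\ge0}H_{n-2i}(X)\to ku_n(X)$$
is an $N$-isogeny, with annihilating power bounded in terms of $a$ and $n$.

For $n\ge k$, the map $u:ku_n(X)\to ku_{n+2}(X)$ is an isomorphism of groups, so $ku_n(X)=KU_n(X)$. Take $n=k$ and $n=k+1$. ∎

Lemma 3 and Propositions 5 and 6 prove the K-theory statement of Theorem A.

For Ext, tensor a free $R$-resolution of $M_\Lambda$ with $\mathbb Z$. The algebraic universal coefficient theorem gives
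$$H^n(\Lambda)\cong\operatorname{Hom}(H_n(\Lambda),\mathbb Z)\oplus\operatorname{Ext}^1_{\mathbb Z}(H_{n-1}(\Lambda),\mathbb Z).$$
Suppose an integer $b$ kills the kernel and cokernel of a homomorphism $f$. Define $f'(y)=bx$, where $f(x)=by$. Then both composites of $f$ and $f'$ are multiplication by $b^2$. Hence additive functors preserve $N$-isogenies, with controlled exponent. The Ext statement now follows from (2).

The statement about tame graphs follows from Lemma 4. This proves Theorem A. ∎

## 5. Proof of Theorem B

We first construct an automorphism of a 2-graph algebra that acts trivially on homology but nontrivially on K-theory. We then build it into the factorisation rules of an additional colour.

Write $K_*(A;\mathbb F_p)=K_*(A\otimes\mathcal O_{p+1})$. These groups are $\mathbb F_p$-vector spaces, because $KK(\mathcal O_{p+1},\mathcal O_{p+1})=\mathbb Z/p$. There is a natural exact sequence
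$$0\to K_j(A)/p\to K_j(A;\mathbb F_p)\to K_{j-1}(A)[p]\to0,\tag{7}$$
where $[p]$ denotes the kernel of multiplication by $p$.

Let $\Sigma$ be a finite 2-graph without sources. Apply (4) to $B_\Sigma$ and to $B_\Sigma\otimes\mathcal O_{p+1}$, noting that $K_0(B_\Sigma)$ is torsion-free. For $\Bbbk=\mathbb Z$ or $\mathbb F_p$, we get
$$\begin{gathered}0\to H_0(\Sigma;\Bbbk)\to K_0(C^*(\Sigma);\Bbbk)\to H_2(\Sigma;\Bbbk)\to0,\\ K_1(C^*(\Sigma);\Bbbk)\cong H_1(\Sigma;\Bbbk).\end{gathered}\tag{8}$$
Here $H_*(\Sigma;\Bbbk)$ is the homology of $D_*(\Sigma)\otimes\Bbbk$. These statements are natural for automorphisms commuting with the gauge action.

### 5.1. The automorphism

Let $G=\langle g\rangle$ be cyclic of order $p$. Put $\omega=1+g+\dots+g^{p-1}$ and $J=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. For positive integers $a,b$ with $p\nmid b$, consider the matrices over $\mathbb N[G]$
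$$W_1=\begin{pmatrix}1&0\\0&g\end{pmatrix}+a\omega J,\qquad W_2=I+b\omega J.$$
They commute, because $g\omega=\omega$.

Form a two-coloured graph on two vertices, with edges labelled by $G$. The number of edges of colour $i$ with range $v$, source $w$ and label $h$ is the coefficient of $h$ in $W_i(v,w)$. Since $W_1W_2=W_2W_1$, there is a bijection between paths coloured $12$ and paths coloured $21$ preserving range, source and the product of labels. Any such bijection defines a 2-graph $\Sigma=\Sigma(a,b)$ [KP, §6]. The labels define a functor $c:\Sigma\to G$. The vertex matrices of $\Sigma$ are $I+paJ$ and $I+pbJ$.

Fix a faithful character $\chi$ of $G$. Define an automorphism of $A=C^*(\Sigma)$ by $\theta(s_\lambda)=\chi(c(\lambda))s_\lambda$. The induced automorphism of $B_\Sigma$ fixes the vertex projections. By Lemma 2, $\theta$ acts trivially on all the homology groups in (8). In particular, $(\theta_*-1)^2=0$.

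**Lemma 7.** *On $K_0(A;\mathbb F_p)$, the kernel and the image of $\theta_*-1$ both equal $H_0(\Sigma;\mathbb F_p)$. Moreover, $\theta_*\ne1$ on $K_0(A)/p$.*

*Proof.* The differentials of $D_*(\Sigma)$ vanish modulo $p$, so $H_0,H_1,H_2$ with coefficients in $\mathbb F_p$ have dimensions $2,4,2$. Thus $\theta_*$ fixes the six-dimensional subspace
$$H_0(\Sigma;\mathbb F_p)\oplus K_1(A;\mathbb F_p)\subset K_*(A;\mathbb F_p).$$
We show that it fixes nothing else.

Let $\widetilde A=A\rtimes_\theta\mathbb Z/p$, with dual automorphism $\widehat\theta$. Then $A\rtimes_\theta\mathbb Z$ is the mapping torus of $\widehat\theta$ [Bl, §10.3]. Compute the total dimension of its mod $p$ K-theory twice, using the Pimsner–Voiculescu sequence and the mapping torus sequence. This gives
$$2\dim K_*(A;\mathbb F_p)^{\theta}=2\dim K_*(\widetilde A;\mathbb F_p)^{\widehat\theta}.\tag{9}$$

By [KP, Corollary 5.3], $\widetilde A$ is the algebra of the skew product $\widetilde\Sigma=\Sigma\times_cG$, and the dual action is translation. Write $S=\mathbb F_p[G]=\mathbb F_p[y]/(y^p)$, where $y=g-1$. Then $\omega=y^{p-1}$.

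The complex $D_*(\widetilde\Sigma)\otimes\mathbb F_p$ is the Koszul complex of $1-W_1$ and $1-W_2$ on $S^2$. An invertible $\mathbb F_p$-linear change replaces this pair by $T=\operatorname{diag}(0,y)$ and $T'=\omega J$. The differentials become
$$\partial_2\xi=(T'\xi,-T\xi),\qquad\partial_1(\eta,\eta')=T\eta+T'\eta'.$$
Let $f_1,f_2$ be the standard basis of $S^2$, and put $f_\pm=f_1\pm f_2$. Then
$$\begin{aligned}\partial_2f_1&=\omega(f_+,0),&\partial_1(f_+,0)&=yf_2,&\partial_1(f_1,0)&=0,\\ \partial_2f_-&=y(0,f_2),&\partial_1(0,f_2)&=\omega f_+,&\partial_1(0,f_-)&=0.\end{aligned}$$
The vectors displayed form bases in each degree. The complex is therefore the direct sum of
$$S\xrightarrow{\omega}S\xrightarrow{y}S,\qquad S\xrightarrow{y}S\xrightarrow{\omega}S,$$
and two copies of $S$ in degree one.

Each three-term complex is exact in the middle and has nonzero cyclic homology at both ends. So the total homology is a sum of six nonzero cyclic $S$-modules. Each has a one-dimensional $G$-fixed subspace. The dimension of the fixed subspace is subadditive in short exact sequences, so (8) gives $\dim K_*(\widetilde A;\mathbb F_p)^{\widehat\theta}\le6$.

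By (9), the kernel of $\theta_*-1$ on $K_0(A;\mathbb F_p)$ is exactly $H_0(\Sigma;\mathbb F_p)$. Its image is two-dimensional and lies in $H_0(\Sigma;\mathbb F_p)$, so it equals that space.

Finally, $H_2(\Sigma)=\ker J\cong\mathbb Z$, and hence $K_0(A)\cong H_0(\Sigma)\oplus\mathbb Z$. The subspace $K_0(A)/p$ of $K_0(A;\mathbb F_p)$ therefore has dimension three. It cannot lie in the two-dimensional kernel. ∎

### 5.2. Products

By Dirichlet's theorem, choose distinct primes $n_1,\dots,n_{k-1}$ congruent to $1+2p$ modulo $2p^2$. Write $n_i=1+2pa_i$, so that $a_i\equiv1\pmod p$.

Let $\Delta$ be the cartesian product of

* the 2-graphs $\Sigma(a_{2j-1},a_{2j})$, for $1\le j\le p-1$, and
* the one-vertex 1-graphs with $n_i$ loops, for $2p-1\le i\le k-1$.

This is a strongly connected $(k-1)$-graph with $2^{p-1}$ vertices. Each vertex receives $n_i$ edges of colour $i$.

Let $c:\Delta\to G$ now be the product of the labellings on the 2-graph factors. Write $A=C^*(\Delta)$, and let $\theta$ be the corresponding automorphism. It is the tensor product of the automorphisms $\theta_j$ from §5.1 and the identities on the Cuntz algebra factors. Put
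$$\mathcal N=1+\theta_*+\dots+\theta_*^{p-1}.$$

**Lemma 8.** *The map $\mathcal N$ is nonzero on $K_0(A)/p$.*

*Proof.* The Künneth sequence splits, so the external product embeds the tensor product of the groups $K_0(\,\cdot\,)/p$ of the factors in $K_0(A)/p$. This embedding is equivariant. Each Cuntz algebra factor contributes $\mathbb F_p$.

On this tensor product, let $y_j$ act as $(\theta_j)_*-1$ in the $j$th factor. The $y_j$ commute and have square zero. Therefore
$$\mathcal N=(\theta_*-1)^{p-1}=\Big(\prod_{j=1}^{p-1}(1+y_j)-1\Big)^{p-1}=(p-1)!\,y_1\cdots y_{p-1}.$$
By Lemma 7, this is a nonzero scalar times a tensor product of nonzero linear maps. ∎

### 5.3. The last colour

Let $Z$ be a $G$-set with $n_k=p+1$ elements. Let $G$ act letterwise on words in $Z$. Define $\Lambda_Z$ to consist of the pairs $(\lambda,w)$, where $\lambda\in\Delta$ and $w$ is a finite word in $Z$. Such a pair has the range and source of $\lambda$, and
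$$d(\lambda,w)=(d(\lambda),|w|),\qquad(\lambda,w)(\mu,w')=\big(\lambda\mu,(c(\mu)\cdot w)w'\big).$$
Composition is associative because $G$ is abelian and $c$ is a functor. Unique factorisation follows from that of $\Delta$ and the invertibility of the action. So $\Lambda_Z$ is a strongly connected $k$-graph, and its skeleton does not depend on the action on $Z$.

Let $\Lambda$ correspond to $Z=G\sqcup\{\mathrm{pt}\}$, with $G$ acting on itself by translation. Let $\Lambda'$ correspond to the trivial action.

*Aperiodicity.* Every vertex receives $n^m=\prod_in_i^{m_i}$ paths of degree $m$. Suppose the shifts $\sigma^m$ and $\sigma^{m'}$ agree on an open set of infinite paths. Then they agree on the cylinder of some path $\lambda$ of degree $l\ge m\vee m'$. So $\lambda(m,l)$ and $\lambda(m',l)$ have the same cylinder. Counting their extensions of degree $l$ gives $n^m=n^{m'}$. The $n_i$ are pairwise coprime and greater than 1, so $m=m'$.

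By Baire's theorem, every vertex receives an aperiodic infinite path. Every vertex also lies on a loop with an entrance. Both algebras are therefore simple and purely infinite, by [KP, Proposition 4.8] and [S, Proposition 8.8].

*K-theory.* The elements $u_z=\sum_{v\in\Delta^0}s_{(v,z)}$ form a Cuntz family satisfying $u_zs_\mu=s_\mu u_{c(\mu)z}$ for $\mu\in\Delta$. Diagonalising the representation of $G$ on $\ell^2(Z)$ produces a Cuntz family $v_0,\dots,v_p$ with
$$s_\mu v_j=v_j\theta^{m_j}(s_\mu).$$
For $\Lambda$ the exponents $m_j$ are $0,0,1,\dots,p-1$. For $\Lambda'$ they are all zero.

The identity $x=\sum_jv_j\theta^{m_j}(x)v_j^*$ holds on the generators of $A$. Both sides are \*-homomorphisms, so it holds on $A$. Thus $xv_j=v_j\theta^{m_j}(x)$ for all $x\in A$. Conversely, these relations recover the $u_z$, and the elements $s_\lambda u_{z_1}\cdots u_{z_l}$ then satisfy the relations of $\Lambda_Z$.

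It follows that $C^*(\Lambda_Z)$ is the Cuntz–Pimsner algebra of $A^{p+1}$ with left action $\bigoplus_j\theta^{m_j}$. In particular, $C^*(\Lambda')\cong A\otimes\mathcal O_{p+1}$. By (7),
$$\dim K_0(C^*(\Lambda'))/p=\dim K_0(A)/p+\dim K_1(A)[p].\tag{10}$$
For $\Lambda$, the map in Pimsner's six-term sequence [P] is $1-\sum_j\theta_*^{m_j}=-\mathcal N$. This gives
$$0\to\operatorname{coker}(\mathcal N|K_0(A))\to K_0(C^*(\Lambda))\to\ker(\mathcal N|K_1(A))\to0.\tag{11}$$

All these K-groups are finitely generated, and those of $C^*(\Lambda')$ are finite. The two graphs have the same complex $D_*$, so Theorem A shows that the K-groups of $C^*(\Lambda)$ are finite too.

The last group in (11) is thus a finite subgroup of $K_1(A)$. Its reduction modulo $p$ has dimension at most $\dim K_1(A)[p]$. By Lemma 8, the reduction of the first group has dimension less than $\dim K_0(A)/p$. Comparison with (10) proves the strict inequality. By (2), $\operatorname{Ext}\cong K_0$ for both algebras, so the inequality also holds for Ext.

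### 5.4. The rank-three example

Take $p=2$ and $(n_1,n_2,n_3)=(5,13,3)$, so that $\Delta=\Sigma(1,3)$. The Koszul complex of $(2J,6J)$ is isomorphic to that of $(2J,0)$. Hence
$$H_0(\Delta)=\mathbb Z\oplus\mathbb Z/2,\qquad H_1(\Delta)=\mathbb Z^2\oplus\mathbb Z/2,\qquad H_2(\Delta)=\mathbb Z.$$
By (8), $K_0(C^*(\Lambda'))=K_0(A;\mathbb F_2)\cong(\mathbb Z/2)^4$.

Write $K_0(A)=H_0(\Delta)\oplus\mathbb Zz$, with $\theta_*z=z+\tau$ and $\tau\in H_0(\Delta)$. The first group in (11) is
$$K_0(A)\big/\big(2H_0(\Delta)+\mathbb Z(2z+\tau)\big).$$
It contains $H_0(\Delta)/2\cong(\mathbb Z/2)^2$ with index two. The last group in (11) is $H_1(\Delta)[2]\cong\mathbb Z/2$. So $K_0(C^*(\Lambda))$ has order 16.

By Lemma 7, $H_0(\Delta;\mathbb F_2)$ is the image of $\mathcal N$ on $K_0(A;\mathbb F_2)$. Pimsner's sequence, applied after tensoring with $\mathcal O_3$, shows that it maps to zero in $K_0(C^*(\Lambda);\mathbb F_2)$. By (7), the subgroup $(\mathbb Z/2)^2$ above lies in $2K_0(C^*(\Lambda))$. The only abelian group of order 16 with this property is $(\mathbb Z/4)^2$. This completes the proof of Theorem B. ∎

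## 6. Proof of Theorem C

We tensor an action with its inverse to remove the scaling of the trace. This was suggested by the Dadarlat–Pennig theory of bundles of stabilised strongly self-absorbing algebras [DP], although we use no results from that theory.

**Lemma 9.** *Let $A$ be an AF algebra whose ordered $K_0$-group is a subgroup of $\mathbb R$. Let $\mathbb Z^k$ act on $A$, trivially on $K_0(A)$. Then evaluation at the origin induces a surjection $K_0(\mathsf T(A))\to K_0(A)$.*

*Proof.* The inclusion $K_0(A)\subset\mathbb R$ is induced by a unique densely defined lower semicontinuous trace. By uniqueness, this trace is invariant. For $S\subset\{1,\dots,k\}$, it extends through the canonical expectation to a trace on $A\rtimes\mathbb Z^S$. Hence $K_0(A)\to K_0(A\rtimes\mathbb Z^S)$ is injective. The map on $K_1$ is injective because $K_1(A)=0$.

Give $\mathbb T^k$ its product cell structure, with open cells $U_S=(0,1)^S$ whose closures are the subtori $\mathbb T^S$. The restriction of $\mathsf T(A)$ to $\mathbb T^S$ is the mapping torus of the $\mathbb Z^S$-action. By the compatibility stated after (3), the map
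$$K_*(C_0(U_S,A))\to K_*(\mathsf T(A)|_{\mathbb T^S})$$
is injective. So the boundary maps for the pair $(\mathbb T^S,\mathbb T^S\setminus U_S)$ vanish.

The obstruction to extending a $K_0$-class from the $(m-1)$-skeleton to the $m$-skeleton lies in $\bigoplus_{|S|=m}K_1(C_0(U_S,A))$. By naturality, its component at $S$ is a value of the boundary map just considered, and so is zero. Every class over the origin therefore extends to $\mathbb T^k$. ∎

Let $\Lambda$ and $\Lambda'$ be one-vertex $k$-graphs with the same edge numbers $n_i$. Put $B=B_\Lambda$, $B'=B_{\Lambda'}$ and $O=\mathbb Z[1/(n_1\cdots n_k)]$.

The elements $s_\lambda s_\mu^*$ of level $m$ span a dense subalgebra of an algebra of compact operators, with minimal projection $s_{(v,m)}$. These algebras increase with $m$ and have dense union in $B$. The inclusion from level $m$ to level $m+e_i$ has multiplicity $n_i$. Thus $K_0(B)=O$ with its usual order, $[s_{(v,0)}]=1$, and $t_i$ acts by $1/n_i$. The same holds for $B'$.

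Let $\overline B$ denote $B$ with the inverse $\mathbb Z^k$-action. The AF algebra $A=B'\otimes\overline B$ has ordered $K_0$-group $O\otimes O=O$, and the diagonal action is trivial on this group. By Lemma 9, there is $x\in K_0(\mathsf T(A))$ whose value at the origin is $1\in O$.

Take the external product with $x$, and then apply the fibrewise tensor product $\mathsf T(B)\otimes\mathsf T(A)\to\mathsf T(B\otimes A)$. This defines
$$\Phi:K_*(\mathsf T(B))\to K_*(\mathsf T(B\otimes B'\otimes\overline B)).$$
The same construction applies over each skeleton and each open cell. It is compatible with the six-term sequences, since all the algebras involved are nuclear.

The characteristic map of each cell is defined on a contractible cube containing the origin, and the bundles pull back to trivial bundles on that cube. So over an open cell, $\Phi$ is a suspension of the external product with $1\in K_0(A)$. This is the isomorphism $O\to O\otimes O$. Induction over the skeleta and the five lemma show that $\Phi$ is an isomorphism.

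By (3), we obtain
$$K_*(C^*(\Lambda))\cong K_*\big((B\otimes B'\otimes\overline B)\rtimes\mathbb Z^k\big).$$
Under Takai duality, the class of the unit of $C^*(\Lambda)$ is the image of $[s_{(v,0)}]\in K_0(B)$. Compatibility with the top cell shows that our isomorphism takes it to the image of $1\in K_0(B\otimes B'\otimes\overline B)=O$.

Now repeat the argument with $B'$ in place of $B$ and with $A=B\otimes\overline B$. After permuting tensor factors, the target and its distinguished class are the same. Hence $K_*(C^*(\Lambda))\cong K_*(C^*(\Lambda'))$, preserving the unit. Taking $\Lambda'$ to be the cartesian product of one-vertex 1-graphs gives $C^*(\Lambda')=\bigotimes_i\mathcal O_{n_i}$, which proves the first assertion.

Finally, $D_*(\Lambda)$ is the tensor product of the complexes $\mathbb Z\xrightarrow{1-n_i}\mathbb Z$. The Künneth theorems for complexes and for C\*-algebras identify its even and odd homology with $K_*(\bigotimes_i\mathcal O_{n_i})$. The comparison for Ext follows from (2), as in §4.

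A change of basis in $GL_k(\mathbb Z)$ turns $D_*(\Lambda)$ into the Koszul complex of $(g,0,\dots,0)$, where $g=\gcd(n_i-1)$. For $g\ne0$, this gives
$$H_j(\Lambda)\cong(\mathbb Z/g)^{\binom{k-1}{j}}.$$
Summing over even or odd $j$ gives the stated groups. ∎
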